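\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\weak}{\subseteq_{\mathrm{w}}}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Prob}{Prob}

\title[Strong solidity inside Coxeter groups and graph products]{Classification of subgroups of Coxeter groups and graph products with a strongly solid von Neumann algebra}
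\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be any subgroup of a finitely generated Coxeter group, or of a graph product of finitely many hyperbolic groups. We show that $H$ is biexact and $\cL(H)$ is strongly solid unless $H$ contains $\ZZ\times\FF_2$. We also show that every solid von Neumann subalgebra of the ambient group von Neumann algebra is strongly solid. The new examples include finitely generated groups that do not embed in any group hyperbolic relative to amenable subgroups.
\end{abstract}

\maketitle

Ozawa \cite{OzSolid} proved that the von Neumann algebra of a biexact group is \emph{solid}: its diffuse subalgebras have amenable relative commutants. Ozawa and Popa \cite{OP} then found that the free group factors are \emph{strongly solid}, meaning that even the normalizer of a diffuse amenable subalgebra generates an amenable algebra. The same is now known for all weakly amenable biexact groups, and so for all hyperbolic groups \cite{CS,CSU,PVb}.

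A subgroup $\ZZ\times\FF_2$ rules out both properties. Borst and Caspers \cite{BC} proved that a finitely generated right-angled Coxeter group without such a subgroup has a strongly solid von Neumann algebra. With Chen \cite{BCC} they went on to characterize strong solidity of graph products of tracial von Neumann algebras. Blufstein, Goldman and Oyakawa \cite{BGO} extended the dichotomy to all finitely generated Coxeter groups and to virtually cocompact special groups, and added biexactness to the conclusion. They use that such a group, if it contains no $\ZZ\times\FF_2$, is hyperbolic relative to virtually abelian subgroups. Biexactness and relative biexactness of graph products, also over infinite graphs, were studied by Oyakawa \cite{Oya}, Hoshino \cite{Hos}, and Kunnawalkam Elayavalli and Yang \cite{KY}.

These classifications concern the whole group or the whole graph product. When it does contain $\ZZ\times\FF_2$, as most right-angled Artin groups do, they leave open which of its subgroups and subalgebras are strongly solid.

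\vspace{0.3cm}

Our first result settles this for subgroups. No finiteness or convexity assumption is made on the subgroup, and finite groups count as hyperbolic.

\begin{theoremx}\label{Thm=A}
Let $H$ be a subgroup of a finitely generated Coxeter group or, more generally, a group with a finite index subgroup that embeds in a graph product of finitely many hyperbolic groups. Then exactly one of the following holds:
\begin{enumerate}
\item $H$ contains $\ZZ\times\FF_2$.
\item $H$ is biexact and $\cL(H)$ is strongly solid.
\end{enumerate}
\end{theoremx}

This contains the dichotomies of \cite{BC} and \cite{BGO}. It removes cocompactness from the latter, since it covers every finitely generated group that virtually embeds in a right-angled Artin group. Theorem \ref{Thm=Classification} is a more general statement which allows arbitrary biexact vertex groups. Relative hyperbolicity is no longer available at this level of generality. For instance, the Bestvina--Brady group of a pentagon falls under (2), but none of its finite index subgroups embeds in a group that is hyperbolic relative to amenable subgroups (Corollary \ref{Cor=BB}).

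Our second result concerns arbitrary von Neumann subalgebras.

\begin{theoremx}\label{Thm=B}
Let $W$ be a finitely generated Coxeter group or a graph product of finitely many weakly amenable biexact groups. Let $A\subseteq N\subseteq\cL(W)$ be von Neumann subalgebras with $A$ amenable, and put $Q=\Nor_N(A)''$. Then $Q$ is amenable relative to $A'\cap N$ inside $Q$. In particular:
\begin{enumerate}
\item $N$ is strongly solid if and only if it is solid.
\item If $N$ is non-amenable, then it has no Cartan subalgebra.
\end{enumerate}
\end{theoremx}

Absence of Cartan subalgebras was known for finite index subfactors of tensor products of free group factors \cite{OP} and for many graph products themselves \cite{CK}. For arbitrary subalgebras, Theorem \ref{Thm=B} appears to be new already when $W=\FF_2\times\FF_2$. Outside the present setting, solidity implies neither strong solidity \cite{OzExample} nor biexactness \cite{Wang}.

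The two theorems have parallel proofs. To each subgraph $\Lambda$ we attach a set $K_\Lambda$, acted on by the graph product, whose stabilizers are controlled by the link of $\Lambda$. For Theorem \ref{Thm=B} we locate $A$ in a minimal subgraph $\Lambda$ (Section \ref{Sect=Normalizers}) and apply the theorems of Vaes \cite{Vaes} and Popa--Vaes \cite{PVb} at each of its vertices. The use of several amalgam decompositions at once is taken from \cite{BC}. The new step is a bimodule computation that replaces the link by the relative commutant of $A$ in $N$ (Section \ref{Sect=Amenability}). For biexactness we locate each ultrafilter on $H$ in a minimal coset of a parabolic subgroup, and glue the resulting pieces of the Stone--\v{C}ech boundary (Section \ref{Sect=Biexact}). Section \ref{Sect=Main} combines the two and can be read first.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{Von Neumann algebras, normalizers, solidity}
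Groups are countable. Von Neumann algebras have separable predual and a faithful normal tracial state $\tau$. Subalgebras are unital unless they are given as subalgebras of a corner. We write $\EE_B$ for the trace preserving conditional expectation onto $B$, and $\Nor_M(A)$ for the group of unitaries $u\in M$ with $uAu^*=A$. Note that $\Nor_M(A)''$ contains $A$ and $A'\cap M$. Every diffuse algebra contains a diffuse abelian one, so strong solidity implies solidity.

The canonical unitaries of $\cL(G)$ are denoted by $\lambda_g$. For $S\subseteq G$ let $\pi_S$ be the projection of $\ell^2(G)$ onto $\ell^2(S)$. If $L$ is a subgroup, then
\begin{equation}\label{Eqn=Fourier}
\|\EE_{\cL(L)}(\lambda_g x\lambda_h)\|_2=\|\pi_{g^{-1}Lh^{-1}}(x)\|_2 .
\end{equation}
Hence a bounded sequence $x_k\in\cL(G)$ satisfies $\|\EE_{\cL(L)}(xx_ky)\|_2\to0$ for all $x,y\in\cL(G)$ if and only if $\|\pi_{gLh}(x_k)\|_2\to0$ for all $g,h\in G$.

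\subsection{Intertwining-by-bimodules}
Let $A\subseteq pMp$ and $B\subseteq M$ be von Neumann subalgebras. An \emph{intertwiner from $A$ to $B$} is a row $w=(w_1,\dots,w_n)$ with entries in $pM$ for which there is a normal, possibly non-unital, $*$-homomorphism $\theta:A\to\Mat_n(B)$ with $aw=w\theta(a)$ for all $a\in A$. We write $A\prec_MB$ if a non-zero intertwiner exists.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Popa}, \cite[Remark 3.3]{VaesBim}}]\label{Thm=Popa}
Let $B_1,\dots,B_m\subseteq M$ be von Neumann subalgebras. Then $A\not\prec_MB_i$ for all $i$ if and only if there are unitaries $a_k\in A$ with $\|\EE_{B_i}(xa_ky)\|_2\to0$ for all $i$ and all $x,y\in M$.
\end{theorem}

\subsection{Biexact groups}
A group $H$ is \emph{exact} if for every finite $E\subseteq H$ and $\varepsilon>0$ there are a finite $F\subseteq H$ and a map $\eta:H\to\Prob(F)$ with $\|\eta(sx)-s\eta(x)\|_1\le\varepsilon$ for all $s\in E$ and $x\in H$. It is \emph{biexact} if moreover there is a map $\mu:H\to\Prob(H)$ with
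\begin{equation}\label{Eqn=Biexact}
\lim_{x\to\infty}\|\mu(sxt)-s\mu(x)\|_1=0\qquad(s,t\in H).
\end{equation}
See \cite[Chapters 5 and 15]{BO}. Exactness passes to subgroups, direct products and amalgamated free products \cite{Dyk}. Biexactness is a measure equivalence invariant \cite{Sako}, so it passes to finite index overgroups. Amenable groups and hyperbolic groups are biexact and weakly amenable \cite{BO,OzWeak}. Weak amenability enters only through Theorem \ref{Thm=PV}.

\subsection{Graphs and graph products}
We fix a finite simple graph $\Gamma$ and identify its induced subgraphs with their vertex sets. For $\Lambda\subseteq\Gamma$ let $\Link(\Lambda)$ be the set of vertices adjacent to all vertices of $\Lambda$, so that $\Link(\emptyset)=\Gamma$. Put $\Lambda^+=\Lambda\cup\Link(\Lambda)$ and $\Star(v)=\{v\}^+$.

Given non-trivial groups $G_v$, $v\in\Gamma$, the \emph{graph product} $G=G_\Gamma$ is their free product modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$. The vertex groups of $\Lambda$ generate a subgroup $G_\Lambda$, and killing the other vertex groups gives a retraction $\rho_\Lambda:G\to G_\Lambda$. We put $M=\cL(G)$ and $M_\Lambda=\cL(G_\Lambda)$. We have $G_{\Lambda^+}=G_\Lambda\times G_{\Link(\Lambda)}$ and
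\begin{equation}\label{Eqn=Amalgam}
G=G_{\Star(v)}*_{G_{\Link(v)}}G_{\Gamma\setminus v}\qquad(v\in\Gamma).
\end{equation}
By induction, $G$ is exact if all $G_v$ are. The choices $G_v=\ZZ_2$ and $G_v=\ZZ$ give the right-angled Coxeter and Artin groups. By Haglund and Wise, finitely generated Coxeter groups \cite{HWb} and virtually cocompact special groups \cite{HWa} have finite index subgroups that embed in such a group.

\subsection{Parabolic cosets}
A \emph{parabolic coset} of \emph{type} $\Lambda$ is a set $C=aG_\Lambda b$ with $a,b\in G$. It is a right coset of the \emph{parabolic subgroup} $CC^{-1}=aG_\Lambda a^{-1}$. The type is well defined and monotone under inclusion, since it is the set of $v$ for which $\rho_v$ is non-constant on $C$. If $C\subseteq G_\Theta$, then applying $\rho_\Theta$ shows that $a$ and $b$ can be taken in $G_\Theta$.

\begin{lemma}\label{Lem=Parabolic}
\begin{enumerate}
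\item A non-empty intersection of two parabolic cosets is a parabolic coset.
\item If $C_1\subseteq C_2$ are parabolic cosets of the same type, then $C_1=C_2$.
\item The normalizer of $G_\Lambda$ in $G$ is $G_{\Lambda^+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) we translate on both sides, so that $C_1$ is a parabolic subgroup and $C_2=G_\Lambda$. By \cite[Proposition 3.4]{AM} we have $C_1\cap C_2=hG_\Theta h^{-1}$ with $h\in G_\Lambda$ and $\Theta\subseteq\Lambda$. This gives (1), and it gives (2) because there $\Theta=\Lambda$. Statement (3) is \cite[Proposition 3.13]{AM}.
\end{proof}

\begin{definition}
A subgroup $L\subseteq G$ is \emph{$\Lambda$-thin} if, for all $g,h\in G$, the set $G_\Lambda\cap gLh$ is empty or a parabolic coset different from $G_\Lambda$. For $v\in\Lambda$ we put
\[
L_{\Lambda,v}=\begin{cases}\ker\rho_v&\text{if }\Lambda\subseteq\Star(v),\\ G_{\Link(v)}&\text{otherwise,}\end{cases}
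\qquad\text{and}\qquad K_\Lambda=\prod_{v\in\Lambda}G/L_{\Lambda,v}.
\]
The group $G$ acts diagonally on $K_\Lambda$, and $K_\emptyset$ is a point.
\end{definition}

\begin{lemma}\label{Lem=Thin}
\begin{enumerate}
\item The subgroups $G_\Theta$ with $\Lambda\not\subseteq\Theta$, and $L_{\Lambda,v}$ with $v\in\Lambda$, are $\Lambda$-thin.
\item If $S\subseteq G$ is the stabilizer of a point of $K_\Lambda$, then $S\cap G_{\Lambda^+}\subseteq G_{\Link(\Lambda)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $G_\Lambda\cap gG_\Theta h$ is non-empty, it is a parabolic coset with type contained in $\Lambda\cap\Theta$. If $v\in\Lambda\subseteq\Star(v)$, then $G_\Lambda=G_v\times G_{\Lambda\setminus v}$ and $G_\Lambda\cap g(\ker\rho_v)h=\rho_v(gh)G_{\Lambda\setminus v}$. This proves (1). It also shows that in both cases a non-empty set $G_\Lambda\cap gL_{\Lambda,v}h$ has a type which omits $v$.

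(2) Let $x\in G_{\Lambda^+}$ fix the point $(g_vL_{\Lambda,v})_{v\in\Lambda}$. Since $\rho_\Lambda(L_{\Lambda,v})\subseteq L_{\Lambda,v}$, we get
\[
\rho_\Lambda(x)\in G_\Lambda\cap\bigcap_{v\in\Lambda}\rho_\Lambda(g_v)L_{\Lambda,v}\rho_\Lambda(g_v)^{-1}.
\]
The right hand side is a parabolic subgroup of empty type, hence trivial. So $x\in G_{\Lambda^+}\cap\ker\rho_\Lambda=G_{\Link(\Lambda)}$.
\end{proof}

\section{Location of normalizers in graph products}\label{Sect=Normalizers}

Here the vertex groups are arbitrary. The argument below goes back to \cite{Popa,IPP}, and versions for graph products appear in \cite{BC,BCC,DV,HI}. We give the proof because we need to work with all intertwiners at once.

\begin{proposition}\label{Prop=Locate}
Let $A\subseteq M$ be a von Neumann subalgebra and $P=\Nor_M(A)''$. There are central projections $z_\Lambda\in P$, $\Lambda\subseteq\Gamma$, with sum $1$ and with the following properties. Suppose $z=z_\Lambda\neq0$, and let $\mathcal I$ be the set of intertwiners $w$ from $A$ to $M_\Lambda$ with $zw=w$.
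\begin{enumerate}
\item The range projections of the entries of the rows $w\in\mathcal I$ have supremum $z$.
\item There are unitaries $a_k\in A$ such that $\|\pi_{gLh}(a_kz)\|_2\to0$ for all $g,h\in G$ and all $\Lambda$-thin subgroups $L$. In particular $Az\not\prec_M\cL(L)$ for such $L$.
\item $w_i^*Pw_j\subseteq M_{\Lambda^+}$ for all $w\in\mathcal I$ and all $i,j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y_\Lambda$ be the supremum of the range projections of the entries of all intertwiners from $A$ to $M_\Lambda$. If $w$ is such an intertwiner, then so is $uw$ for $u\in\Nor_M(A)$. Hence $y_\Lambda\in P'\cap M$, and this is the center of $P$ because $A'\cap M\subseteq P$. Also $y_\Gamma=1$. List the subgraphs as $\Lambda_1,\Lambda_2,\dots$ in order of non-decreasing size and put
\[
z_{\Lambda_j}=y_{\Lambda_j}\prod_{i<j}(1-y_{\Lambda_i}).
\]
These projections have sum $1$. Fix $z=z_\Lambda\ne0$. Multiplying an intertwiner by $z$ gives an intertwiner, so (1) holds. For $\Theta\subsetneq\Lambda$ we have $zy_\Theta=0$, and thus $Az\not\prec_MM_\Theta$. Unitaries of $Az$ lift to unitaries of $A$, so Theorem \ref{Thm=Popa} gives unitaries $a_k\in A$ with
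\begin{equation}\label{Eqn=Escape}
\|\EE_{M_\Theta}(xa_kzy)\|_2\to0\qquad(x,y\in M,\ \Theta\subsetneq\Lambda).
\end{equation}

Take $w\in\mathcal I$ with homomorphism $\theta:A\to\Mat_n(M_\Lambda)$. We apply conditional expectations to matrices entrywise. The element $f=\EE_{M_\Lambda}(w^*w)$ commutes with $\theta(A)$, and its support $q$ satisfies $wq=w$. Replacing $\theta$ by $\theta(\,\cdot\,)q$, we may assume $\theta(1)=q$. Put $b_k=\theta(a_k)$. For $x,y\in\Mat_n(M_\Lambda)$ and $\Theta\subsetneq\Lambda$, \eqref{Eqn=Escape} gives
\[
\|\EE_{M_\Theta}(xb_kfy)\|_2=\|\EE_{M_\Theta}(xw^*a_kzwy)\|_2\to0.
\]
Since $b_k=b_kq$ and $f\Mat_n(M_\Lambda)$ is $\|\cdot\|_2$-dense in $q\Mat_n(M_\Lambda)$, it follows that $\|\EE_{M_\Theta}(xb_ky)\|_2\to0$. By \eqref{Eqn=Fourier}, the entries of $b_k$ therefore satisfy
\begin{equation}\label{Eqn=Entries}
\|\pi_C(b_k^{ij})\|_2\to0\quad\text{for every parabolic coset }C\subsetneq G_\Lambda .
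\end{equation}

\vspace{0.2cm}
\noindent\emph{Proof of (2).} Let $L$ be $\Lambda$-thin. As $b_k^{ij}\in M_\Lambda$, \eqref{Eqn=Entries} gives $\|\pi_{gLh}(b_k^{ij})\|_2\to0$ for all $g,h$. From $a_kw_j=\sum_iw_ib_k^{ij}$ we obtain $\|\EE_{\cL(L)}(xa_kw_jy)\|_2\to0$ for all $x,y\in M$. This holds for all $w\in\mathcal I$, and by (1) the vectors $w_jy$ are total in $zL^2(M)$. Hence $\|\EE_{\cL(L)}(xa_kzy)\|_2\to0$ for all $x,y\in M$.

\vspace{0.2cm}
\noindent\emph{Proof of (3).} Let $u\in\Nor_M(A)$ and $X=w^*uw-\EE_{M_{\Lambda^+}}(w^*uw)$. Put $c_k=\theta(ua_ku^*)$. Then $Xb_k=c_kX$ and $c_k^*c_kX=X$. With the normalized trace on $\Mat_n(M)$ we get
\begin{equation}\label{Eqn=Mixing}
\|X\|_2^2=\tau(c_k^*Xb_kX^*)\le\|\EE_{M_\Lambda}(Xb_kX^*)\|_2 .
\end{equation}
Let $g\in G\setminus G_{\Lambda^+}$ and $h\in G$. By Lemma \ref{Lem=Parabolic}, the set $G_\Lambda\cap g^{-1}G_\Lambda h^{-1}$ is empty or a parabolic coset. It is not $G_\Lambda$: otherwise $G_\Lambda=g^{-1}G_\Lambda h^{-1}$, and $g$ would normalize $G_\Lambda$. So $\|\EE_{M_\Lambda}(\lambda_gb_k^{ij}\lambda_h)\|_2\to0$ by \eqref{Eqn=Entries}. The entries of $X$ lie in the $\|\cdot\|_2$-closed span of these $\lambda_g$. Approximating first $X$ and then $X^*$, we see that the right hand side of \eqref{Eqn=Mixing} tends to $0$. Thus $X=0$. Since $\Nor_M(A)$ spans a weakly dense subspace of $P$, this proves (3).
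\end{proof}

\section{Relative amenability of normalizers}\label{Sect=Amenability}

Let $P\subseteq pNp$ and $B\subseteq N$ be von Neumann subalgebras. Then $P$ is \emph{amenable relative to $B$ inside $N$} if the corner $p\langle N,e_B\rangle p$ of the basic construction has a $P$-central positive functional that equals $\tau$ on $pNp$. If this holds with $B$ amenable, then $P$ is amenable \cite[Proposition 2.4]{OP}. We write $\weak$ for weak containment of bimodules, and recall that it is preserved by Connes tensor products \cite[Lemma 1.7]{AD}. We use three results from the literature.

\begin{proposition}[{\cite[Proposition 2.4]{PVa}}]\label{Prop=Weak}
$P$ is amenable relative to $B$ inside $N$ if and only if $L^2(N)p\weak L^2(N)\otimes_BL^2(N)p$ as $N$-$P$-bimodules. It suffices that $L^2(N)p\weak L^2(N)\otimes_B\cK$ for some $B$-$P$-bimodule $\cK$.
\end{proposition}

\begin{theorem}[{\cite[Theorem A]{Vaes}, building on \cite{Ioana}}]\label{Thm=Vaes}
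Let $N=N_1*_BN_2$ be a tracial amalgamated free product, let $A\subseteq pNp$ be amenable and put $P=\Nor_{pNp}(A)''$. Then $A\prec_NB$, or $P\prec_NN_i$ for some $i$, or $P$ is amenable relative to $B$ inside $N$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{PVb}}]\label{Thm=PV}
Let $N=B\rtimes H$ for a trace preserving action of a weakly amenable biexact group $H$, and let $A\subseteq pNp$ be amenable. Then $A\prec_NB$, or $\Nor_{pNp}(A)''$ is amenable relative to $B$ inside $N$.
\end{theorem}

For a countable $G$-set $K$ let $\cH_K=\ell^2(K)\otimes\ell^2(G)$ be the $M$-$M$-bimodule given by
\[
\lambda_g(\delta_k\otimes\delta_x)\lambda_h=\delta_{gk}\otimes\delta_{gxh}.
\]
Then $\cH_{G/L}\cong L^2(M)\otimes_{\cL(L)}L^2(M)$ and $\cH_{K}\otimes_M\cH_{K'}\cong\cH_{K\times K'}$.

In the next proof, the use of the map $\Delta$ follows \cite{CIK}. The last paragraph is a variant of the intersection arguments in \cite[Proposition 2.7]{PVa} and \cite{BC}.

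\begin{proposition}\label{Prop=Vertex}
In Proposition \ref{Prop=Locate}, assume that the vertex groups are weakly amenable and biexact and that $A$ is amenable. If $z=z_\Lambda\ne0$, then $L^2(M)z\weak\cH_{K_\Lambda}z$ as $M$-$P$-bimodules.
\end{proposition}
\begin{proof}
Note that $Pz\subseteq\Nor_{zMz}(Az)''$. We first show that
\begin{equation}\label{Eqn=OneVertex}
L^2(M)z\weak\cH_{G/L_{\Lambda,v}}z\qquad(v\in\Lambda).
\end{equation}

\vspace{0.2cm}
\noindent\emph{Case 1: $\Lambda\not\subseteq\Star(v)$.} The three subgroups in \eqref{Eqn=Amalgam} are $\Lambda$-thin. By Proposition \ref{Prop=Locate}(2), neither $Az$ nor the larger algebra $\Nor_{zMz}(Az)''$ intertwines into any of their von Neumann algebras. So by Theorem \ref{Thm=Vaes}, $Pz$ is amenable relative to $M_{\Link(v)}$, which is \eqref{Eqn=OneVertex}.

\vspace{0.2cm}
\noindent\emph{Case 2: $\Lambda\subseteq\Star(v)$.} Now $\ker\rho_v$ is $\Lambda$-thin. View $\widetilde M=\cL(G\times G_v)$ as the crossed product of $M$ by the trivial action of $G_v$. Define a trace preserving embedding $\Delta:M\to\widetilde M$ by $\Delta(\lambda_g)=\lambda_{(g,\rho_v(g))}$. For $s\in G_v$, Proposition \ref{Prop=Locate}(2) gives
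\[
\|\pi_{G\times\{s\}}(\Delta(a_kz))\|_2=\|\pi_{\rho_v^{-1}(s)}(a_kz)\|_2\to0.
\]
Hence $\Delta(Az)\not\prec_{\widetilde M}M\otimes1$. By Theorem \ref{Thm=PV}, $\Delta(Pz)$ is amenable relative to $M\otimes1$. This means that $L^2(\widetilde M)\Delta(z)\weak\widetilde\cH\Delta(z)$, where $\widetilde\cH=\ell^2(G_v)\otimes\ell^2(G\times G_v)$ is the $\widetilde M$-bimodule of the $(G\times G_v)$-set $G_v$.

We restrict both sides along $\Delta$. The $M$-bimodule $L^2(\widetilde M)$ contains $L^2(M)$. On $\widetilde\cH$, the actions of $g$ on the left and $h$ on the right permute the basis by
\[
(k,x,y)\mapsto\big(\rho_v(g)k,\ gxh,\ \rho_v(g)y\rho_v(h)\big).
\]
The element $k^{-1}y\rho_v(x)^{-1}k$ is invariant, and each of its level sets spans a copy of $\cH_{G/\ker\rho_v}$. So $\widetilde\cH$ is a multiple of $\cH_{G/\ker\rho_v}$, and \eqref{Eqn=OneVertex} follows.

\vspace{0.2cm}
Finally, suppose that $L^2(M)z$ is weakly contained in both $\cH_Kz$ and $\cH_{K'}z$. Then
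\[
L^2(M)z\weak\cH_Kz=\cH_K\otimes_ML^2(M)z\weak\cH_K\otimes_M\cH_{K'}z=\cH_{K\times K'}z .
\]
Applying this repeatedly to \eqref{Eqn=OneVertex} finishes the proof. For $\Lambda=\emptyset$ the statement is trivial.
\end{proof}

The ambient link algebra $M_{\Link(\Lambda)}$ is usually non-amenable. The following theorem shows that, for a subalgebra $N$, only the relative commutant of $A$ in $N$ matters.

\begin{theorem}\label{Thm=Coamenable}
Assume that the vertex groups are weakly amenable and biexact. Let $A\subseteq N\subseteq p\Mat_m(M)p$ be von Neumann subalgebras with $A$ amenable. Put $Q=\Nor_N(A)''$ and $D=A'\cap N$. Then $Q$ is amenable relative to $D$ inside $Q$. In particular, $Q$ is amenable if $D$ is.
\end{theorem}
\begin{proof}
The algebra $\Mat_m(M)$ is a corner of $\cL(S_{m+1}\times G)$, and $S_{m+1}\times G$ is a graph product with one more vertex. So we may assume $m=1$. Adding a summand $\CC(1-p)$ to $A$ and $N$ adds the same summand to $Q$ and $D$, so we may also assume $p=1$. Then $A\subseteq Q\subseteq P:=\Nor_M(A)''$ and $\EE_Q(A'\cap M)\subseteq A'\cap Q=D$. Take the projections $z_\Lambda$ of Proposition \ref{Prop=Locate}. They commute with $Q$.

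\vspace{0.3cm}
\noindent\emph{Claim:} If $z=z_\Lambda\neq0$, then the $Q$-$M$-bimodule $z\cH_{K_\Lambda}$ embeds in $L^2(Q)\otimes_D\cK_\Lambda$ for some $D$-$M$-bimodule $\cK_\Lambda$.

\vspace{0.3cm}
\noindent\emph{Proof of the claim.} Fix $k\in K_\Lambda$ with stabilizer $S$, and put $\epsilon_k=\delta_k\otimes\delta_1\in\cH_{K_\Lambda}$. Checking on group elements shows that
\[
\langle b\epsilon_ky,\epsilon_k\rangle=\tau(\EE_{\cL(S)}(b)y)\qquad(b,y\in M).
\]
Fix also $w=(w_1,\dots,w_n)\in\mathcal I$ with homomorphism $\theta$, and put
\[
\xi=(w_1\epsilon_k,\dots,w_n\epsilon_k)\in(z\cH_{K_\Lambda})^{\oplus n}.
\]
Let $x\in Q$ and $y\in M$, and set $y_0=\EE_{\cL(S\cap G_{\Lambda^+})}(y)$. By Proposition \ref{Prop=Locate}(3) we have $w_i^*xw_i\in M_{\Lambda^+}$. Therefore
\[
\langle x\xi y,\xi\rangle=\sum_i\tau\big(\EE_{\cL(S)}(w_i^*xw_i)y\big)=\sum_i\tau(w_i^*xw_iy_0)=\tau(xd),
\]
where $d=w(1_n\otimes y_0)w^*$. By Lemma \ref{Lem=Thin}(2) we have $y_0\in M_{\Link(\Lambda)}$, so $1_n\otimes y_0$ commutes with $\theta(A)\subseteq\Mat_n(M_\Lambda)$. It follows that $d\in A'\cap M$, and so $\EE_Q(d)\in D$. Thus $\tau(xd)=\tau(\EE_D(x)d)$, that is,
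\begin{equation}\label{Eqn=Coefficient}
\langle x\xi y,\xi\rangle=\langle\EE_D(x)\xi y,\xi\rangle\qquad(x\in Q,\ y\in M).
\end{equation}
By \eqref{Eqn=Coefficient} and the $D$-bimodularity of $\EE_D$, we have $\langle x\eta,\eta'\rangle=\langle\EE_D(x)\eta,\eta'\rangle$ for all $x\in Q$ and all $\eta,\eta'$ in the closed span $\cK_\xi$ of $D\xi M$. So $x\otimes\eta\mapsto x\eta$ defines a $Q$-$M$-bimodular isometry $L^2(Q)\otimes_D\cK_\xi\to(z\cH_{K_\Lambda})^{\oplus n}$.

Composing with the $i$-th coordinate projection gives a bimodular contraction into $z\cH_{K_\Lambda}$ whose range contains $w_i\epsilon_kM$. The sets $\epsilon_kM$ are total in $\cH_{K_\Lambda}$. So by Proposition \ref{Prop=Locate}(1), these ranges are total in $z\cH_{K_\Lambda}$ as $k$, $w$ and $i$ vary. By separability countably many of them suffice. Adding the corresponding maps with summable positive weights, we get a bounded bimodular map $L^2(Q)\otimes_D\bigoplus_j\cK_{\xi_j}\to z\cH_{K_\Lambda}$ with dense range. Its polar decomposition proves the claim.

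\vspace{0.3cm}
\noindent\emph{Remainder of the proof.} The map $x\mapsto(xz_\Lambda)_\Lambda$ is a $Q$-bimodular isometry from $L^2(Q)$ into $\bigoplus_\Lambda z_\Lambda L^2(M)z_\Lambda$. Proposition \ref{Prop=Vertex} and the claim now give, as $Q$-$Q$-bimodules,
\[
L^2(Q)\subseteq\bigoplus_\Lambda z_\Lambda L^2(M)z_\Lambda\weak\bigoplus_\Lambda z_\Lambda\cH_{K_\Lambda}z_\Lambda\subseteq L^2(Q)\otimes_D\bigoplus_\Lambda\cK_\Lambda .
\]
We conclude by Proposition \ref{Prop=Weak}.
\end{proof}

\section{Biexactness of subgroups}\label{Sect=Biexact}

The goal of this section is Theorem \ref{Thm=Biexact}. We start with a criterion which allows the map in \eqref{Eqn=Biexact} to depend on the direction in which $x$ tends to infinity. It is close to the bidual characterization of biexactness in \cite{KY}. Let $\partial H=\beta H\setminus H$ be the compact space of free ultrafilters on $H$, and write $s\omega t$ for the image of $\omega\in\partial H$ under $x\mapsto sxt$.

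\begin{lemma}\label{Lem=Borel}
Let $H$ be an infinite exact group and $K$ a countable $H$-set with amenable stabilizers. Suppose we are given maps $\nu_\omega:H\to\Prob(K)$, $\omega\in\partial H$, such that $\omega\mapsto\nu_\omega$ is constant on each part of a countable Borel partition of $\partial H$, and
\[
\lim_{x\to\omega}\|\nu_{s\omega t}(sxt)-s\nu_\omega(x)\|_1=0\qquad(s,t\in H,\ \omega\in\partial H).
\]
Then $H$ is biexact.
\end{lemma}
\begin{proof}
Fix a non-empty finite $E\subseteq H$ and $\varepsilon>0$, and take $\eta:H\to\Prob(F)$ as in the definition of exactness. On an orbit $H/S\subseteq K$, define $\bar\eta(xS)$ by applying a left invariant mean of $S$ to the function $y\mapsto\eta(xy)$. This gives $\bar\eta:K\to\Prob(F)$ with $\|\bar\eta(sk)-s\bar\eta(k)\|_1\le\varepsilon$ for $s\in E$ and $k\in K$. Put
\[
f(\omega)=\lim_{x\to\omega}\sum_{k\in K}\nu_\omega(x)(k)\,\bar\eta(k)\in\Prob(F).
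\]
On each part of the partition $f$ agrees with a continuous function, so $f$ is Borel. For $\varphi:\partial H\to\Prob(F)$ put
\[
D_\varphi(\omega)=\sum_{s,t\in E}\|\varphi(s\omega t)-s\varphi(\omega)\|_1 .
\]
Then $D_f\le|E|^2\varepsilon$. We claim that $D_\varphi<\delta:=2|E|^2\varepsilon$ everywhere for some continuous $\varphi$.

Suppose not. As $D_\varphi$ is convex in $\varphi$, the functions in $C(\partial H,\mathbb R)$ that dominate some $D_\varphi$ with $\varphi$ continuous form a convex set. It is disjoint from the open convex set $\{g:\max g<\delta\}$. By Hahn--Banach there is a Radon probability measure $m$ with $\int D_\varphi\,dm\ge\delta$ for all continuous $\varphi$. Let $m'$ be the sum of $m$ and its images under the maps $\omega\mapsto s\omega t$, $s,t\in E$. We can approximate $f$ in $L^1(m')$ by continuous $\mathbb R^F$-valued functions. Composing with the nearest point retraction onto $\Prob(F)$, we may take them $\Prob(F)$-valued. Hence $\int D_f\,dm\ge\delta$, a contradiction.

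By Tietze's theorem and the same retraction, $\varphi$ extends to a continuous map $\beta H\to\Prob(F)$. It satisfies $\|\varphi(sxt)-s\varphi(x)\|_1<\delta$ for $s,t\in E$ and all but finitely many $x\in H$.

It remains to combine these maps, as in \cite[Exercise 15.1.1]{BO}. Let $E_n\ni1$ be finite symmetric sets increasing to $H$. Choose $\varphi_n:H\to\Prob(H)$ and finite sets $F_n$ with $\|\varphi_n(sxt)-s\varphi_n(x)\|_1\le1/n$ for $s,t\in E_n$ and $x\notin F_n$. Put $B_0=\{1\}$, $B_n=F_n\cup E_nB_{n-1}E_n$ and $r(x)=\min\{n:x\in B_n\}$. Then $r(x)\to\infty$, and $x\notin F_n$ for $n<r(x)$. For fixed $s,t$ we have $|r(sxt)-r(x)|\le1$ outside a finite set. So the average $\mu(x)$ of the $\varphi_n(x)$ over $1\le n<r(x)$ satisfies \eqref{Eqn=Biexact}.
\end{proof}

The next lemma takes over the role of Theorem \ref{Thm=Vaes}. The weights in its proof are modeled on those used by Ozawa for wreath products, see \cite[Section 15.3]{BO}.

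\begin{lemma}\label{Lem=Tree}
Let $G=G_1*_LG_2$ be an amalgamated free product of groups. There is a map $\nu:G\to\Prob(G/L)$ such that
\[
\lim_{x\to\omega}\|\nu(sxt)-s\nu(x)\|_1=0\qquad(s,t\in G)
\]
for every ultrafilter $\omega$ on $G$ that contains no set $aG_ib$ with $a,b\in G$ and $i\in\{1,2\}$.
\end{lemma}
\begin{proof}
The Bass--Serre tree has edge set $G/L$. Fix a vertex $o$. Write $[p,p']$ for the set of edges between two vertices, and let $n(x)$ be the size of $[o,xo]$. Choose a proper length function $\ell$ on $G$. For an edge $e=gL$ put $\ell(e)=\min_{h\in gL}\ell(h)$. Then $|\ell(se)-\ell(e)|\le\ell(s)$, and the sets $B_R=\{e:\ell(e)\le R\}$ are finite. Define
\[
\zeta(x)=\sum_{e\in[o,xo]}\min\{\ell(e),\ell(x^{-1}e)\}\,\delta_e\in\ell^1(G/L).
\]

We compare $\zeta(xt)$ with $\zeta(x)$. On the edges common to $[o,xo]$ and $[o,xto]$, the weights differ by at most $\ell(t)$. The remaining edges form $x[o,to]$, and their weights are bounded in terms of $t$ alone. So $\|\zeta(xt)-\zeta(x)\|_1\le c_t(n(x)+1)$. Since $\zeta(x)=x\zeta(x^{-1})$, we also have $\|\zeta(sx)-s\zeta(x)\|_1=\|\zeta(x^{-1}s^{-1})-\zeta(x^{-1})\|_1$. Together these give
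\begin{equation}\label{Eqn=Zeta}
\|\zeta(sxt)-s\zeta(x)\|_1\le c_{s,t}(n(x)+1).
\end{equation}
Put $\nu(x)=\zeta(x)/\|\zeta(x)\|_1$, with an arbitrary value when $\zeta(x)=0$. By \eqref{Eqn=Zeta} it suffices to show that $\|\zeta(x)\|_1/(n(x)+1)\to\infty$ along $\omega$.

The edges of weight at most $R$ lie in $B_R\cup xB_R$. Hence $\|\zeta(x)\|_1\ge R(n(x)-2|B_R|)$ for every $R$, which settles the case that $n(x)\to\infty$ along $\omega$.

Otherwise $n(x)$ is bounded on a set in $\omega$, and we must show that $\|\zeta(x)\|_1\to\infty$. Suppose $\|\zeta(x)\|_1\le R$, so that $[o,xo]\subseteq B_R\cup xB_R$. Let $V$ be the finite set consisting of $o$ and the endpoints of the edges in $B_R$. Let $p$ be the last vertex in $V$ on the path from $o$ to $xo$. Either $p=xo$, or the next edge is not in $B_R$ and hence lies in $xB_R$. In both cases $p\in V\cap xV$. The elements $x$ with $V\cap xV\ne\emptyset$ form a finite union of sets $aG_ib$. So $\{x:\|\zeta(x)\|_1\le R\}\notin\omega$, as required.
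\end{proof}

\begin{theorem}\label{Thm=Biexact}
Assume that the vertex groups of $G=G_\Gamma$ are biexact, and let $H\subseteq G$ be a subgroup. Suppose that for all $g\in G$ and $\Lambda\subseteq\Gamma$,
\begin{equation}\label{Eqn=Condition}
H\cap gG_\Lambda g^{-1}\text{ is finite}\quad\text{or}\quad H\cap gG_{\Link(\Lambda)}g^{-1}\text{ is amenable}.
\end{equation}
Then $H$ is biexact.
\end{theorem}
\begin{proof}
The group $H$ is exact, and we may assume that it is infinite. We verify the hypotheses of Lemma \ref{Lem=Borel}.

\vspace{0.3cm}
\noindent\emph{The set $K$.} Let $K$ consist of the pairs $(R,k)$, where $R$ is a parabolic subgroup with $H\cap R$ infinite, and $k\in K_\Lambda$ for $\Lambda$ the type of $R$. Let $H$ act by $s(R,k)=(sRs^{-1},sk)$. Write $R=gG_\Lambda g^{-1}$. If $s$ fixes $(R,k)$, then $g^{-1}sg$ normalizes $G_\Lambda$ and fixes $g^{-1}k$. By Lemmas \ref{Lem=Parabolic}(3) and \ref{Lem=Thin}(2), the stabilizer of $(R,k)$ thus lies in $H\cap gG_{\Link(\Lambda)}g^{-1}$. This group is amenable by \eqref{Eqn=Condition}.

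\vspace{0.3cm}
\noindent\emph{The partition.} View $\omega\in\partial H$ as an ultrafilter on $G$. Among the parabolic cosets in $\omega$, choose one whose type has the least number of vertices, and call it $C_\omega$. By Lemma \ref{Lem=Parabolic} it is contained in every parabolic coset that belongs to $\omega$. So it is unique, and $C_{s\omega t}=sC_\omega t$ for $s,t\in H$. There are countably many parabolic cosets $C$. Each set $\{\omega:C_\omega=C\}$ is closed, being defined by the conditions that $\omega$ contains $C$ and no smaller parabolic coset.

Put $R_\omega=C_\omega C_\omega^{-1}$, so that $R_{s\omega t}=sR_\omega s^{-1}$. Since $\omega$ is free, $H\cap C_\omega$ is infinite, and hence so is $H\cap R_\omega$. Let $C_\omega=aG_\Lambda b$. If $L$ is $\Lambda$-thin, then $C_\omega\cap gLh$ is empty or a strictly smaller parabolic coset. Therefore
\begin{equation}\label{Eqn=NotThin}
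gLh\notin\omega\qquad\text{for all }g,h\in G\text{ and all $\Lambda$-thin }L.
\end{equation}

\vspace{0.3cm}
\noindent\emph{The maps $\nu_\omega$.} For $v\in\Lambda\subseteq\Gamma$ we define $\nu_{\Lambda,v}:G\to\Prob(G/L_{\Lambda,v})$ as follows. If $\Lambda\subseteq\Star(v)$, then $G/L_{\Lambda,v}=G_v$, and we put $\nu_{\Lambda,v}=\mu_v\circ\rho_v$ with $\mu_v$ a map as in \eqref{Eqn=Biexact} for $G_v$. Otherwise we take the map given by Lemma \ref{Lem=Tree} for the decomposition \eqref{Eqn=Amalgam}. Whenever $C_\omega$ has type $\Lambda$, we have
\[
\lim_{x\to\omega}\|\nu_{\Lambda,v}(sxt)-s\nu_{\Lambda,v}(x)\|_1=0\qquad(s,t\in H).
\]
Indeed, in the first case \eqref{Eqn=NotThin} for $L=\ker\rho_v$ shows that $\rho_v(x)\to\infty$ along $\omega$. In the second case \eqref{Eqn=NotThin} applies to $G_{\Star(v)}$ and $G_{\Gamma\setminus v}$, which is the hypothesis of Lemma \ref{Lem=Tree}. Now set
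\[
\nu_\omega(x)=\delta_{R_\omega}\otimes\bigotimes_{v\in\Lambda}\nu_{\Lambda,v}(x)\in\Prob(K),
\]
where $\Lambda$ is the type of $C_\omega$. This map depends only on $C_\omega$, and $C_{s\omega t}$ has the same type as $C_\omega$. So Lemma \ref{Lem=Borel} applies.
\end{proof}

\section{Main theorem: classifying strong solidity for subgroups and subalgebras}\label{Sect=Main}

To pass from centralizers to the group $\ZZ\times\FF_2$ we need a case of the Tits alternative for graph products \cite{AM}. It has a short direct proof.

\begin{lemma}\label{Lem=Tits}
Assume that the vertex groups are hyperbolic, and let $H\subseteq G$ be a subgroup that does not contain $\FF_2$. Then $H$ is amenable, and it is finite or has an element of infinite order.
\end{lemma}
\begin{proof}
We use induction on $|\Gamma|$, the empty graph being trivial. Fix $v\in\Gamma$ and put $H_1=H\cap\ker\rho_{\Gamma\setminus v}$. This group acts on the Bass--Serre tree of \eqref{Eqn=Amalgam} with trivial edge stabilizers, and its vertex stabilizers embed in $G_v$. So it is a free product of a free group and subgroups of $G_v$. As it does not contain $\FF_2$, it is $\ZZ$, or $\ZZ_2*\ZZ_2$, or isomorphic to a subgroup of $G_v$. In all cases it is virtually cyclic, by the Tits alternative for hyperbolic groups. The quotient $H/H_1\subseteq G_{\Gamma\setminus v}$ does not contain $\FF_2$ either. So it satisfies the conclusion by induction, and then so does $H$.
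\end{proof}

We can now state the full classification.

\begin{theorem}\label{Thm=Classification}
Let $G=G_\Gamma$ be a graph product of finitely many biexact groups. Let $H$ be a group with a finite index subgroup $H_0$ that is a subgroup of $G$. The following are equivalent:
\begin{enumerate}
\item $H$ is biexact.
\item $\cL(H)$ is solid.
\item Every infinite subgroup of $H$ has an amenable centralizer.
\item For all $g\in G$ and $\Lambda\subseteq\Gamma$, the group $H_0\cap gG_\Lambda g^{-1}$ is finite or the group $H_0\cap gG_{\Link(\Lambda)}g^{-1}$ is amenable.
\end{enumerate}
If the vertex groups are weakly amenable, these are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item $\cL(H)$ is strongly solid.
\end{enumerate}
If the vertex groups are hyperbolic, all five are equivalent to:
\begin{enumerate}\setcounter{enumi}{5}
\item $H$ does not contain $\ZZ\times\FF_2$.
\end{enumerate}
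\end{theorem}
\begin{proof}
That (1) implies (2) is Ozawa's theorem \cite{OzSolid}. Next, (2) implies (3) because an infinite subgroup generates a diffuse subalgebra, and (3) implies (4) because the two groups in (4) commute. If (4) holds, then $H_0$ is biexact by Theorem \ref{Thm=Biexact}, and (1) follows.

Assume that the vertex groups are weakly amenable, and let $m=[H:H_0]$. The algebra $\cL(H)$ commutes with the right action of $H_0$ on $\ell^2(H)$, which gives a trace preserving embedding
\begin{equation}\label{Eqn=Induce}
\cL(H)\subseteq\Mat_m(\cL(H_0))\subseteq\Mat_m(M).
\end{equation}
If (2) holds and $A\subseteq\cL(H)$ is diffuse and amenable, then $A'\cap\cL(H)$ is amenable. By Theorem \ref{Thm=Coamenable}, so is $\Nor_{\cL(H)}(A)''$. Thus (2) implies (5), and the converse always holds.

Clearly (3) implies (6). Assume that the vertex groups are hyperbolic and that some infinite subgroup of $H$ has a non-amenable centralizer. Intersecting with $H_0$ and using Lemma \ref{Lem=Tits}, we find an element of infinite order that commutes with a copy of $\FF_2$. As $\FF_2$ has trivial center, together they generate $\ZZ\times\FF_2$. So (6) implies (3).
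\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm=A} and \ref{Thm=B}]
By \cite{HWb}, a finitely generated Coxeter group has a finite index subgroup that embeds in a graph product of finitely many cyclic groups. The same then holds for each of its subgroups. So Theorem \ref{Thm=A} follows from Theorem \ref{Thm=Classification}. The first assertion of Theorem \ref{Thm=B} follows from Theorem \ref{Thm=Coamenable} and \eqref{Eqn=Induce}. It shows that $\Nor_N(A)''$ is amenable whenever $A$ and $A'\cap N$ are, and this gives both consequences.
\end{proof}

We end with examples. The \emph{Bestvina--Brady group} $BB_\Gamma$ is the kernel of the homomorphism from the right-angled Artin group of $\Gamma$ to $\ZZ$ that sends every vertex to $1$. It is finitely generated if $\Gamma$ is connected \cite{BB}.

\begin{corollary}\label{Cor=BB}
\begin{enumerate}
\item $\cL(BB_\Gamma)$ is strongly solid if and only if every $4$-cycle in $\Gamma$ spans a complete subgraph.
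\item If $\Gamma$ is a cycle of length $m\ge5$, then $\cL(BB_\Gamma)$ is non-amenable and strongly solid, but no finite index subgroup of $BB_\Gamma$ embeds in a group that is hyperbolic relative to amenable subgroups.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Suppose $a,b,a',b'$ is a $4$-cycle with $b,b'$ not adjacent. Then $a^{-1}a'\in BB_\Gamma$ has infinite order and commutes with the commutator subgroup of $\langle b,b'\rangle\cong\FF_2$, which lies in $BB_\Gamma$. So $\cL(BB_\Gamma)$ is not solid. Conversely, suppose that all $4$-cycles span complete subgraphs. If $BB_\Gamma\cap gG_\Lambda g^{-1}$ is infinite, then $|\Lambda|\ge2$. Any two vertices of $\Link(\Lambda)$ then lie on a $4$-cycle, so $G_{\Link(\Lambda)}$ is abelian. Thus condition (4) of Theorem \ref{Thm=Classification} holds.

(2) Strong solidity follows from (1). Let $v_i$, $i\in\ZZ/m\ZZ$, be the vertices in cyclic order, and put $h_i=v_iv_{i+1}^{-1}\in BB_\Gamma$. Since adjacent vertices commute,
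\begin{equation}\label{Eqn=Relation}
h_1^nh_2^n\cdots h_m^n=1\qquad(n\in\ZZ).
\end{equation}
Retracting onto $\langle v_i,v_{i+2}\rangle$ shows that $h_i$ and $h_{i+1}$ freely generate $\FF_2$. In particular $BB_\Gamma$ is non-amenable.

Suppose that a finite index subgroup embeds in a group that is hyperbolic relative to amenable subgroups. After replacing the $h_i$ by a common power, they lie in that group. It acts on its Bowditch boundary as a convergence group with amenable point stabilizers \cite{Bow}. Each $h_i$ has one or two fixed points, and $h_i$ and $h_{i+1}$ have none in common. The boundary is infinite because the group is non-amenable. So we can choose a point $\xi$, and open neighborhoods $U_i$ of the fixed point sets, with $\xi\notin U_i$ and $U_i\cap U_{i+1}=\emptyset$ for all $i$. For large $n$, each $h_i^n$ maps the complement of $U_i$ into $U_i$. Then $h_1^n\cdots h_m^n\xi\in U_1$, which contradicts \eqref{Eqn=Relation}.
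\end{proof}

The strongly solid groups in the classification of \cite{BGO} are hyperbolic relative to amenable subgroups. So the groups in Corollary \ref{Cor=BB}(2) do not virtually embed in any of them.

\begin{remark}
Weak amenability cannot be omitted from Theorem \ref{Thm=B} or from Theorem \ref{Thm=Classification}(5), even if $\Gamma$ is a single vertex. The group $\ZZ^2\rtimes\mathrm{SL}_2(\ZZ)$ is biexact \cite{OzExample}, while $\cL(\ZZ^2)$ is a Cartan subalgebra of its von Neumann algebra.
\end{remark}

\begin{remark}
Theorem \ref{Thm=Classification} also shows where $\ZZ\times\FF_2$ must occur. If a subgroup $H$ of a graph product of finitely many hyperbolic groups contains $\ZZ\times\FF_2$, then it contains a copy with $\ZZ\subseteq gG_\Lambda g^{-1}$ and $\FF_2\subseteq gG_{\Link(\Lambda)}g^{-1}$ for some $g$ and $\Lambda$. When $H$ is a full right-angled Coxeter group, this is the criterion of \cite{BC}: $\Gamma$ has two non-adjacent vertices whose common neighbors include three vertices spanning at most one edge.
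\end{remark}

\end{document}
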